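\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\a}{\alpha}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Many solutions for a H\'enon-like equation]{Many solutions for a H\'enon-like equation on the annulus, for every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of $-\Delta u=\left||x|-2\right|^\a u^{p-1}$ in the annulus $1<|x|<3$ of $\R^N$, $N\ge3$, with zero boundary values. For every $p>2$, however supercritical, and $\a$ large, we find at least $c\a^2$ pairwise non-congruent nonradial solutions. When $p<6$ we find at least $e^{c\a}$. The same proof gives $c\a$ and $e^{c\a}$ solutions of the H\'enon equation in the ball.
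\end{abstract}

\maketitle

\section{Introduction}

We study the Dirichlet problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=\Psi_\a u^{p-1}&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega=\{x\in\R^N:1<|x|<3\}$, $N\ge3$, $\a>0$, $p>2$ and
\[
\Psi_\a(x)=\left||x|-2\right|^\a=\bigl(1-\dist(x,\partial\Omega)\bigr)^\a .
\]
The last expression also makes sense when $\Omega$ is the unit ball, and then \eqref{P} is the equation $-\Delta u=|x|^\a u^{p-1}$ of H\'enon \cite{H}. We treat the two domains together. Two solutions are \emph{congruent} if they differ by an element of $O(N)$, and $\nu(\a,p)$ denotes the number of congruence classes of nonradial solutions.

In the ball, Ni \cite{Ni} found a radial solution for $p<2^*+\frac{2\a}{N-2}$, where $2^*=\frac{2N}{N-2}$. Smets, Su and Willem \cite{SSW} showed that ground states are not radial if $p<2^*$ and $\a$ is large, and Byeon and Wang \cite{BW} described them through a limit problem in a half-space. Minimization under symmetry constraints gives nonradial solutions for some supercritical exponents \cite{BS}, and solutions that concentrate on spheres \cite{dSP}. Under upper restrictions on $p$ it also gives $\nu(\a,p)\to\infty$ as $\a\to\infty$: see Kolonitskii and Nazarov \cite{KN}, and Shioji \cite{Sh} for $N=3$, $p<6$. At the exponent $p=2^*$, Wei and Yan \cite{WY} obtained infinitely many solutions for $N\ge4$.

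Arbitrarily large exponents have been reached by working in cones of functions that are monotone in an angle. This was done for annuli in \cite{BCNW,CM}, and for the H\'enon equation in \cite{CM} and recently by Du \cite{Du} and by Gladiali and Grossi \cite{GG}. The number of solutions obtained in this way is bounded in terms of $N$.

The annular problem \eqref{P} was introduced by Calanchi, Secchi and Terraneo \cite{CST}. For $\a$ large they found a nonradial solution when $p<2^*$, and three of them when $p$ is also close to $2^*$.

Here we prove that, for $\a$ large and locally uniformly in $p$,
\[
\nu(\a,p)\ge c\a^2\quad\text{for every }p>2,\qquad\qquad
\nu(\a,p)\ge e^{c\a}\quad\text{for }2<p<6 .
\]
In the ball the first bound becomes $c\a$ and the second is unchanged. To our knowledge, in neither domain was it known that $\nu(\a,p)\to\infty$ for every $p$, and no exponential lower bound was known in the subcritical range. The range $p<6$ contains all subcritical exponents and, if $N\ge4$, the critical one and an interval of supercritical ones.

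The precise statements are in Section~\ref{s:main}. In Section~\ref{s:limit} we compute a fixed point index for the limit problem. Neither uniqueness nor nondegeneracy is needed for that problem. In Section~\ref{s:glue} we glue up to $c\a$ limit profiles and solve \eqref{P} up to some multipliers. Section~\ref{s:mult} shows that the multipliers vanish, and in Section~\ref{s:count} we count the solutions.

Several ingredients come from elsewhere. Clusters of mutually repelling bumps at a maximum of a potential go back to Kang and Wei \cite{KW}. Splitting a function at a small threshold is an idea of Cerami, Passaseo and Solimini \cite{CPS}. The index computation follows the scheme of \cite{FLN,GS}, and the use of local Pohozaev identities to remove multipliers is in the spirit of \cite{PWY}.

\section{Multiplicity for $\a$ large}\label{s:main}

We write $x=r(\cos\theta\cos\varphi,\cos\theta\sin\varphi,\omega\sin\theta)$. Here $\omega\in S^{N-3}$ and $\theta\in[0,\frac\pi2]$ if $N\ge4$, while $\omega=1$ and $\theta\in[-\frac\pi2,\frac\pi2]$ if $N=3$. A \emph{ring} is an $(N-2)$-dimensional subset of the boundary obtained by fixing $r$ and $\theta$.

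\begin{theorem}\label{t1}
Let $N\ge3$ and let $I\subset(2,\infty)$ be compact. There are $c,C,\a_0>0$ with the following property. Let $\a\ge\a_0$, $p\in I$, and let $k^-,k^+\ge0$ be integers with $1\le k:=k^-+k^+\le c\a$, where $k^-=0$ in the case of the ball. Then there are rings $\Gamma_1,\dots,\Gamma_k$, of which $k^-$ lie on the inner sphere and $k^+$ on the outer one, and a nonradial solution $u=u(r,\theta)\in C^2(\overline\Omega)$ of \eqref{P} such that
\[
C^{-1}u(x)\le\a^{\frac p{p-2}}\dist(x,\partial\Omega)\sum_{i=1}^k\bigl(1+\a\dist(x,\Gamma_i)\bigr)^{-2}\le Cu(x).
\]
Different pairs $(k^-,k^+)$ give non-congruent solutions. In particular, with a smaller $c$, we have $\nu(\a,p)\ge c\a^2$ in the annulus and $\nu(\a,p)\ge c\a$ in the ball.
\end{theorem}

\begin{theorem}\label{t2}
Let $N\ge3$ and let $I\subset(2,6)$ be compact. There are $c,\a_0>0$ such that $\nu(\a,p)\ge e^{c\a}$ for all $\a\ge\a_0$ and $p\in I$, both in the annulus and in the ball.
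\end{theorem}

The two theorems are proved together, with a parameter $d\in\{2,3\}$ that is the dimension of the limit problem. For Theorem~\ref{t1} we take $d=2$. Each ring then carries a two-dimensional profile, so that no exponent is critical. The curvature of the boundary pushes the rings together, and they repel one another. For Theorem~\ref{t2} we take $d=3$. Each ring then carries a profile that is periodic in $\varphi$ and can be placed in either of two phases, and all $2^k$ choices occur.

The symbols $\lesssim$, $\gtrsim$, $\asymp$ involve constants that depend only on $N$ and $I$. Set $D=\a\Omega$, $\delta(x)=\dist(x,\partial D)$ and $U(x)=\a^{-2/(p-2)}u(x/\a)$. Then \eqref{P} becomes
\begin{equation}\label{PD}
-\Delta U=\Psi U^{p-1}\ \text{ in }D,\qquad U=0\ \text{ on }\partial D,\qquad \Psi=(1-\delta/\a)^\a\le e^{-\delta}.
\end{equation}

Let $G$ denote the Green function, and the Green operator, either of $D$ (with $n=N$) or of the half-space $\R^3_+$ (with $n=3$). Put $\delta=\delta(x)$, $\delta'=\delta(x')$, $\varrho=|x-x'|$. The estimates
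\[
G(x,x')\asymp\varrho^{2-n}\min\{1,\delta\delta'/\varrho^2\},\qquad
|\nabla_xG(x,x')|\lesssim\mathcal K(x,x'):=\varrho^{1-n}\min\{1,\delta'/\varrho\}
\]
hold in every smooth bounded domain of $\R^n$, $n\ge3$ \cite{GW,Z}, and are explicit in the half-space. They are scale invariant, so their constants do not depend on $\a$. They imply
\begin{equation}\label{green}
\delta\delta'(\delta+\delta'+\varrho)^{-n}\lesssim G(x,x')\lesssim\delta\,\mathcal K(x,x').
\end{equation}
For a boundary point $\zeta$ let $b_\zeta(x)=(1+|x-\zeta|)^{-n}$.

\begin{lemma}\label{l:green}
There is $C_0\ge1$, independent of $\a$ and $\zeta$, such that $G[e^{-\delta/2}]\le C_0$, and such that $|F|\le e^{-\delta/2}b_\zeta$ implies $|GF|\le C_0\delta b_\zeta$ and $|\nabla GF|\le C_0b_\zeta$.
\end{lemma}

\begin{proof}
A level set of $\delta$ meets a ball of radius $\varrho$ in an area $\lesssim\varrho^{n-1}$. Integrating over these level sets we get
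\[
\int\mathcal K(x,x')e^{-\delta'/2}dx'\lesssim1,\qquad\int\delta'e^{-\delta'/2}b_\zeta(x')\,dx'\lesssim1 .
\]
The first bound gives $\int\mathcal K e^{-\delta'/2}b_\zeta\,dx'\lesssim b_\zeta(x)$ if $|x-\zeta|\le1$. For any $x$, it gives the same estimate for the integral over $|x'-\zeta|\ge|x-\zeta|/2$. On the remaining region $\mathcal K\lesssim\delta'|x-\zeta|^{-n}$, and we use the second bound. In view of \eqref{green}, the estimates for $F$ follow.

To bound $G[e^{-\delta/2}]$, use $G\lesssim\delta\delta'\varrho^{-n}$ where $\varrho\ge(1+\delta)/2$. Elsewhere use $G\lesssim\varrho^{2-n}$ and $e^{-\delta'/2}\lesssim e^{-\delta/4}$.
\end{proof}

Fix $\eta\in(0,1)$ so small that $\eta_1:=\max_{p\in I}(p-1)\eta^{p-2}\le1/(2C_0)$, and split the nonlinearity as
\[
\tau_+^{p-1}=f(\tau)+g(\tau),\qquad f(\tau)=\min\{\tau_+,\eta\}^{p-1}.
\]
Thus $f$ is $\eta_1$-Lipschitz, $g$ is nondecreasing, and $g(\tau)>0$ exactly when $\tau>\eta$. We put $\mathcal G(\tau)=\int_0^\tau g$.

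Let $B$ be a sum or an integral of functions $b_\zeta$ with positive weights. The operator $Z\mapsto\eta_1G[e^{-\delta}Z]$ has norm at most $1/2$ on $L^\infty$, and it maps $\delta B$ to a function $\le\delta B/2$. By iteration, for bounded $Z$,
\begin{equation}\label{comp}
0\le Z\le G[e^{-\delta}(\eta_1Z+B)]\quad\Longrightarrow\quad Z\le2C_0\,\delta B .
\end{equation}

\section{The limit problem}\label{s:limit}

Let $H=\{z=(z',t):t>0\}\subset\R^d$, where $z'=y$ if $d=2$ and $z'=(s,y)$ if $d=3$. When $d=3$ we assume $I\subset(2,6)$, and the functions we look for are even in $s$. Let $G_0$ be the Green operator of $H$. Then $G_0[e^{-t}]\le1$ and $G_0[e^{-t/2}]\le4$. Moreover, $G_0[e^{-t}F]$ tends to $0$ at infinity if $F$ is bounded and tends to $0$ as $|z'|\to\infty$, uniformly in $t$.

With $\chi=(1-|z'|^2)_+$ and $\sigma\ge0$, consider
\begin{equation}\label{L}
-\Delta W=e^{-t}(W^{p-1}+\sigma\chi),\quad W>0\ \text{ in }H,\qquad W=0\ \text{ on }\partial H\text{ and at infinity}.
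\end{equation}
We shall use the following Liouville theorem (\cite{GS}, \cite[\S8]{QS}). For our exponents, $-\Delta V=V^{p-1}$ has no bounded positive solution in $\R^d$, and none in a half-space with zero boundary values.

\begin{lemma}\label{l:apriori}
There are $\sigma_0,M,R>1$ with the following property. If $p\in I$ and $W$ is a solution of \eqref{L} that is radial and nonincreasing in $z'$, then $\sigma\le\sigma_0$, $W\le M-1$, and $W\le\eta/2$ outside the box $K=[-R,R]^{d-1}\times[0,R]$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\underline W$ be the minimum of $W$ on the closed unit ball $B_0$ centred at $(0,2)$. Green's formula gives $\underline W\gtrsim\underline W^{\,p-1}+\sigma$. Hence $\underline W$ and $\sigma$ are bounded.

\textbf{Step 2.} Suppose that $\max e^{-t/(2p_n)}W_n\to\infty$ along a sequence of solutions, and let $z_n=(0,t_n)$ be a maximum point. Then $W_n\le2W_n(z_n)$ in $B_1(z_n)\cap H$. Put $\beta_n=e^{-t_n}W_n(z_n)^{p_n-2}$.

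If $\beta_n\to\infty$ along a subsequence, the functions $W_n(z_n+\beta_n^{-1/2}z)/W_n(z_n)$ subconverge to a solution forbidden by the Liouville theorem. So $\beta_n$ is bounded. Then $t_n\to\infty$, and by gradient estimates $W_n\ge W_n(z_n)/2$ on a ball of fixed radius around $z_n$. The Green function with pole $z_n$ is $\lesssim t_n$ on the boundary of this ball and $\gtrsim t_n^{1-d}$ on $B_0$. By the maximum principle, $\underline W_n\gtrsim t_n^{-d}W_n(z_n)\to\infty$, which contradicts Step~1.

Therefore $W\lesssim e^{t/(2p)}$. The right-hand side of \eqref{L} is then $\lesssim e^{-t/2}$, and $W\lesssim1$.

\textbf{Step 3.} Suppose that $W_n(z_n)>\eta/2$ with $|z_n|\to\infty$. Along a subsequence $p_n\to p$ and $W_n\to W$ locally uniformly. The function $V(t)=\lim_{|z'|\to\infty}W(z',t)$ is a bounded solution of $-V''=e^{-t}V^{p-1}$, $V(0)=0$.

Assume $V\not\equiv0$. Since $\int V'^2=\int e^{-t}V^p$, the form $\int_H(|\nabla\psi|^2-(p-1)e^{-t}V^{p-2}\psi^2)$ is negative for some $\psi\in C_c^\infty(H)$: multiply $V$ by a wide cut-off in $t$ and a much wider one in $z'$. Translating $\psi$, we see that for $n$ large the linearized form at $W_n$ takes a negative value on $C_c^\infty(H\cap\{y>1\})$. This is impossible, because $-\partial_yW_n$ is a positive solution of the linearized equation in that region. So $V\equiv0$.

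By monotonicity, for each $\tau\in(0,1)$ there is now $R'>1$ such that $W_n\le\tau$ for $|z'|\ge R'$, $t\le1/\tau$ and $n$ large. Hence
\[
W_n\lesssim\tau+e^{-1/(2\tau)}+G_0[e^{-t}\one_{\{|z'|\le R'\}}].
\]
The last term vanishes at infinity, and we reach a contradiction for $\tau$ small.
\end{proof}

We now remove the translation invariance in $y$. For $w\in C(K)$, let $\gamma(w)$ be the point of $[-\frac1{2R},\frac1{2R}]$ nearest to $-\int_Kyw$, and put
\[
g_w=\bigl(1+\gamma(w)y\bigr)g(w)\ \text{ in }K,\qquad g_w=0\ \text{ outside }K .
\]
By the contraction principle, the equation
\[
W=G_0\bigl[e^{-t}\bigl(f(W)+g_w+\sigma\chi\bigr)\bigr]
\]
has a unique bounded solution $W=S(w,\sigma)$. It is nonnegative, it vanishes at infinity, and it depends continuously on $(p,w,\sigma)$ in the sup norm. Write $S(w)=S(w,0)$. The map $\Phi(w)=S(w)|_K$ is completely continuous on $C(K)$. Consider the bounded open set
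\[
\mathcal O=\Bigl\{w\in C(K):\ \|w\|_\infty<M,\ \max w>\eta,\ \sup_{H\setminus K}S(w)<\eta\Bigr\}.
\]

\begin{proposition}\label{p:index}
There is $\tau_0\in(0,\eta/8)$ such that, if $p\in I$, $w\in\overline{\mathcal O}$ and $\|w-\Phi(w)\|_\infty\le\tau_0$, then
\begin{equation}\label{margin}
w\in\mathcal O,\qquad\max w\ge\eta+\tau_0,\qquad S(w)\le3\eta/4\ \text{ outside }K.
\end{equation}
Moreover, the fixed point index of $\Phi$ on $\mathcal O$ is $-1$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $W=S(w,\sigma)\not\equiv0$ satisfy $W|_K=w$ and $W\le\eta$ outside $K$. We claim that $\gamma:=\gamma(w)=0$ and that $W$ is as in Lemma~\ref{l:apriori}.

After a reflection in $y$ we may assume $\gamma\ge0$. If $\hat y$ is the truncation of $y$ to $[-R,R]$, then
\[
-\Delta W=e^{-t}\bigl(f(W)+(1+\gamma\hat y)g(W)+\sigma\chi\bigr).
\]
We use moving planes, as in \cite{BN}. For $\lambda\le0$, let $Z_\lambda$ be the reflection of $W$ in $\{y=\lambda\}$ minus $W$, considered in $\{y<\lambda\}$. The reflection does not decrease $\gamma\hat y$ or $\chi$. So the negative part of $Z_\lambda$, extended by zero, satisfies
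\[
Z_\lambda^-\le G_0\bigl[e^{-t}(\tfrac12+C\one_{K\cap\{Z_\lambda<0\}})Z_\lambda^-\bigr].
\]
Consequently $Z_\lambda\ge0$ as soon as $K\cap\{Z_\lambda<0\}$ has small measure, in particular for $\lambda\le-R$. When $Z_\lambda\ge0$ it is superharmonic, hence positive or identically zero. If it is positive, the plane can be moved further. So either $Z_0\ge0$, or $W$ is symmetric about a plane $y=\lambda_0<0$ and strictly decreasing in $|y-\lambda_0|$.

In the second case the equation forces $\sigma=0$. Then $W>\eta$ somewhere, since otherwise $g_w=0$ and $W=0$. The equation therefore also forces $\gamma=0$. But $\int_Kyw<0$, which gives $\gamma>0$, a contradiction. In the first case $\int_Kyw\ge0$, so $\gamma=0$ and $\int_Kyw=0$.

Thus $W$ solves \eqref{L}, and the planes can be moved in every horizontal direction. It follows that $W$ is radial and decreasing in $z'$ about some centre. This centre is the origin, because $\int_Kyw=0$ and $W$ is even in $s$. The claim is proved.

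\textbf{Step 2.} Let $p_n\to p$ and $w_n\in\overline{\mathcal O}$, with $\|w_n-\Phi(w_n)\|_\infty\to0$. A subsequence converges to a fixed point $w$ with $\max w\ge\eta$ and $S(w)\le\eta$ outside $K$. Then $\max w>\eta$, since otherwise $w=0$. By Step~1 and Lemma~\ref{l:apriori}, $\|w\|_\infty\le M-1$ and $S(w)\le\eta/2$ outside $K$. This proves the existence of $\tau_0$.

\textbf{Step 3.} Consider the homotopy $S(w,\sigma)|_K$, $0\le\sigma\le\sigma_0+1$, on the relatively open set of pairs $(w,\sigma)$ with $\|w\|_\infty<M$ and $\sup_{H\setminus K}S(w,\sigma)<\eta$. By Step~1 and Lemma~\ref{l:apriori}, it has no fixed point on the boundary of this set, and none with $\sigma=\sigma_0+1$. So the total index at $\sigma=0$ is $0$. On $\{\max w\le\eta\}$ we have $\Phi\equiv0$, and the fixed point $0$ has index $1$. The index on $\mathcal O$ is therefore $-1$.
\end{proof}

For $d=3$ and $\Lambda>2R$, define $S_\Lambda(w)$ like $S(w)$, with $g_w$ replaced by its $\Lambda$-periodic extension in $s$. For $d=2$ we let $S_\Lambda=S$.

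\begin{lemma}\label{l:per}
Let $d=3$. There are $\Lambda_0>4R+4$ and $c_1,C_1>0$ such that the following holds for $\|w\|_\infty\le M$, $\Lambda\ge\Lambda_0$ and $W=S_\Lambda(w)$.
\begin{itemize}
\item[i)] $|W-S(w)|\le\tau_0/2$ for $|s|\le\Lambda/2$, and $|\nabla W|\lesssim(1+|y|+t)^{-2}$ in $H$.
\item[ii)] Suppose that $\Lambda\le3\Lambda_0$, $W|_K=w$, $\max w\ge\eta+\tau_0$, and $W\le\eta$ outside the translates of $K$. Then
\[
\int_{\{|s|<\Lambda/2\}}(W_y^2-W_s^2)\ge c_1,\qquad\int_{\{|s|<\Lambda/2\}}W_y^2\le C_1 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $\zeta_j=(j\Lambda,0,0)$, $j\in\mathbb Z$. By \eqref{comp}, $|W-S(w)|\lesssim t\sum_{j\ne0}b_{\zeta_j}$, and this is $\lesssim1/\Lambda$ for $|s|\le\Lambda/2$. Likewise $W\lesssim t\sum_jb_{\zeta_j}$, and Lemma~\ref{l:green} gives the gradient bound.

ii) The second inequality follows from i). For the first, set
\begin{align*}
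Q_1(y)&=\iint_{|s|<\Lambda/2}\Bigl(\tfrac12(W_t^2+W_s^2-W_y^2)-\tfrac1pe^{-t}W^p\Bigr)ds\,dt,\\
Q_2(s)&=\iint\Bigl(\tfrac12(W_t^2+W_y^2-W_s^2)-\tfrac1pe^{-t}W^p\Bigr)dy\,dt .
\end{align*}
Multiplying the equation by $W_y$ gives $Q_1'=\gamma(w)\,y\iint e^{-t}\partial_y\mathcal G(W)\,ds\,dt$. Since $Q_1(\pm\infty)=0$, we get $\gamma(w)\int_Ke^{-t}\mathcal G(W)=0$. Hence $\gamma(w)=0$ and $Q_1\equiv0$. Multiplying by $W_s$ shows that $Q_2$ is constant. Therefore
\[
\int_{\{|s|<\Lambda/2\}}(W_y^2-W_s^2)=\int_{-\Lambda/2}^{\Lambda/2}Q_2\,ds-\int_\R Q_1\,dy=\Lambda Q_2(\Lambda/2).
\]
On the plane $s=\Lambda/2$ we have $W_s=0$ and $W\le\eta$. Since $\int_0^\infty e^{-t}W^2dt\le\int_0^\infty W_t^2dt$, it follows that $Q_2(\Lambda/2)\ge\frac14\iint W_t^2\,dy\,dt$. Finally, $\max w\ge\eta+\tau_0$ and $|\nabla W|\lesssim1$ give $g_w\gtrsim1$ on a ball of fixed radius in $K$. So $W(\Lambda/2,y,1)\gtrsim1$ for $|y|\le1$, and the last integral is bounded from below.
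\end{proof}

\section{Solutions up to multipliers}\label{s:glue}

In this section and the next, $\a$ is large and $\kappa=k/\a$ is small. The symbol $o(1)$ refers to the limit $\a\to\infty$, $\kappa\to0$, and is uniform in all the other data.

Near a sphere of $\partial D$, of radius $1/\eps\in\{\a,3\a\}$, we use the coordinates
\[
y=\theta/\eps,\qquad t=|\log(\eps r)|/\eps\in(0,T),\qquad T=1/(10\eps).
\]
In this collar $t/2\le\delta\le2t$. We denote by $\langle\cdot\rangle$ the mean over $\varphi$, and we put
\[
h=(\eps r)^N\Psi,\qquad q(\theta)=\tan\theta-(N-3)\cot\theta .
\]

Let $J_+=\{\theta>0:c_*\le\cos\theta\le2c_*\}$. The constant $c_*\in(0,\frac1{10})$ is so small that $q>0$ on $J_+$ and, if $d=3$,
\begin{equation}\label{cstar}
c_1\tan\theta-(N-3)C_1\cot\theta\ge1\quad\text{on }J_+ .
\end{equation}
Let $J_-=-J_+$ if $N=3$, and $J_-=[\frac1{10},\frac15]$ if $N\ge4$. Then $q<0$ on $J_-$. Let $\theta_\pm$ be the midpoint of $J_\pm$, and let $[\eps y_-,\eps y_+]$ be the convex hull of $J_-\cup J_+$.

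We work with functions that do not depend on $\omega$. If $d=2$, they do not depend on $\varphi$ either. If $d=3$, they are even and $2\pi/m$-periodic in $\varphi$, where $m=\lfloor2\pi c_*/(\eps\Lambda_0)\rfloor$. In that case all the rings lie on the outer sphere, and we fix arbitrary \emph{phases} $a=(a_1,\dots,a_k)\in\{0,1\}^k$.

Consider a sphere of $\partial D$ that is to carry $k'\ge1$ rings $\Gamma_i=\{t=0,\ y=\xi_i\}$. For $0\le j\le k'$ put
\[
n_j=1+\min\{j,k'-j\},\qquad\ell_j=A\,(\a/n_j)^{1/4},\qquad A=\kappa^{-1/20}.
\]
On the positions we impose $k'+1$ constraints, numbered from $0$ to $k'$:
\begin{equation}\label{constr}
\xi_1\ge\theta_-/\eps,\qquad\xi_{j+1}-\xi_j\ge\ell_j\quad(1\le j<k'),\qquad\xi_{k'}\le\theta_+/\eps .
\end{equation}
Let $L$ be the least of all the $\ell_j$. Then
\begin{equation}\label{ell}
L\gtrsim\kappa^{-3/10}\to\infty,\qquad\ell_j\le\ell_0\le\a^{3/10},\qquad\sum_j\ell_j\lesssim A\kappa^{3/4}\a=o(\a).
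\end{equation}
So the constraints, taken on each sphere, define a nonempty compact convex polytope $\Xi\subset\R^k$.

Near $\Gamma_i$ we use $z_i=(y-\xi_i,t)$ if $d=2$. If $d=3$ we use
\[
z_i=(s_i,y-\xi_i,t),\qquad s_i=\eps^{-1}\cos(\eps\xi_i)\,(\varphi-a_i\pi/m).
\]
Our functions are then even in $s_i$ and have period $\Lambda_i=2\pi\cos(\eps\xi_i)/(\eps m)$. We have $\Lambda_0\le\Lambda_i\lesssim1$, and $\Lambda_i\le3\Lambda_0$ if $\eps\xi_i\in J_+$. Let $K_i\subset\overline D$ be the set where $z_i\in K$, modulo $\Lambda_i$ in $s_i$ if $d=3$. Put
\[
B(x)=\sum_{i=1}^k\bigl(1+\dist(x,\Gamma_i)\bigr)^{-2},\qquad\rho(x)=1+\min_i\dist(x,\Gamma_i).
\]
The rings have dimension $N-2$ and radii $\asymp\a$. Hence $B\asymp\sum_i\int_{\Gamma_i}b_\zeta\,d\zeta$. Their mutual distances are $\gtrsim L$, so that
\begin{equation}\label{Bsmall}
B\lesssim\rho^{-2}+(L\rho)^{-1},\qquad\delta B\lesssim\rho^{-1}+L^{-1}.
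\end{equation}

For $w=(w_1,\dots,w_k)\in\overline{\mathcal O}^{\,k}$ and $\xi\in\Xi$, the contraction principle gives a unique bounded solution $U=U(w,\xi)\ge0$ of
\[
U=G\Bigl[\Psi\Bigl(f(U)+\sum_i\one_{K_i}\,g_{w_i}(z_i)\Bigr)\Bigr].
\]
It has the required symmetries and is continuous in $(w,\xi)$. Let $U_i$ denote $U$ written in the variables $z_i$. By \eqref{comp} and Lemma~\ref{l:green},
\begin{equation}\label{upper}
U\lesssim\delta B\lesssim1,\qquad|\nabla U|\lesssim B .
\end{equation}
Moreover,
\begin{equation}\label{local}
U_i-S_{\Lambda_i}(w_i)=o(1)\quad\text{in }C^1_{\rm loc}(\overline H).
\end{equation}
To see this, take any sequence of data with $\a\to\infty$ and $\kappa\to0$. We may assume that $p$ and $\Lambda_i$ converge and that $g_{w_i}$ converges weakly$^*$ in $L^\infty$. In the variables $z_i$ the Laplacian tends to the flat one, $\Psi\to e^{-t}$, and the other rings move off to infinity. By elliptic estimates, both terms in \eqref{local} subconverge in $C^1_{\rm loc}$ to bounded solutions of the same problem in $H$. That problem has only one bounded solution, by the contraction principle.

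Finally define
\[
\lambda_i(w,\xi)=\gamma(w_i)\iint\bigl\langle h\,\mathcal G(U)\one_{K_i}\bigr\rangle\,dy\,dt .
\]

\begin{proposition}\label{p:glue}
There are $w\in\mathcal O^k$ and $\xi\in\Xi$ such that $U=U(w,\xi)$ has the following properties.
\begin{itemize}
\item[i)] $U_i|_K=w_i$, $\max w_i\ge\eta+\tau_0$, and $U<\eta$ outside $\bigcup_iK_i$.
\item[ii)] $U\asymp\delta B$, $U\in C^2(\overline D)$, and
\begin{equation}\label{mod}
-\Delta U=\Psi\Bigl(U^{p-1}+\sum_i\gamma(w_i)(y-\xi_i)\,g(U)\one_{K_i}\Bigr).
\end{equation}
\item[iii)] On each sphere that carries rings there are $\mu_0,\dots,\mu_{k'}\ge0$ with $\lambda_j=\mu_j-\mu_{j-1}$ for $1\le j\le k'$. Moreover, $\mu_j=0$ unless the $j$-th constraint in \eqref{constr} is an equality.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Pi$ be the nearest point projection onto $\Xi$, and consider the compact map
\[
\mathcal T(w,\xi)=\Bigl((U_i|_K)_{i},\ \Pi\bigl(\xi+\lambda(w,\xi)\bigr)\Bigr)
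\]
from $\overline{\mathcal O}^{\,k}\times\Xi$ to the closed convex set $C(K)^k\times\Xi$. Join it linearly to $((\Phi(w_i))_i,\xi^*)$, where $\xi^*\in\Xi$ is fixed. By \eqref{local} and Lemma~\ref{l:per}, $\|U_i|_K-\Phi(w_i)\|_\infty\le\tau_0$ for every $i$. Hence at every fixed point of the homotopy all the $w_i$ satisfy \eqref{margin}, and in particular lie in $\mathcal O$. By homotopy invariance, the product formula and Proposition~\ref{p:index}, the index of $\mathcal T$ on $\mathcal O^k\times\Xi$, relative to $C(K)^k\times\Xi$, is $(-1)^k$. So $\mathcal T$ has a fixed point.

The identity $\xi=\Pi(\xi+\lambda)$ means that $\lambda$ lies in the normal cone of $\Xi$ at $\xi$. This is iii).

By \eqref{Bsmall} and \eqref{upper}, there is a fixed $R_1$ such that $U\le\eta/2$ where $\rho\ge R_1$. Where $\rho\le R_1$, and outside $\bigcup_iK_i$, we have $U\le3\eta/4+\tau_0/2+o(1)$ by \eqref{local}, Lemma~\ref{l:per} and \eqref{margin}. This proves i), and \eqref{mod} follows. The right-hand side of \eqref{mod} is Lipschitz, so $U\in C^2(\overline D)$.

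Finally, $\max w_i\ge\eta+\tau_0$ and $|\nabla U|\lesssim1$ imply that $g_{w_i}\gtrsim1$ on a ball of fixed radius in $K$. In $D$ this ball is repeated along $\Gamma_i$ with bounded spacing. The lower bound in \eqref{green} then gives $U\gtrsim\delta\sum_i\int_{\Gamma_i}b_\zeta\,d\zeta\asymp\delta B$.
\end{proof}

\section{Vanishing of the multipliers}\label{s:mult}

Let $U$ be given by Proposition~\ref{p:glue}, and fix a sphere with $k'\ge1$ rings. The points $\xi_i$ divide $[y_-,y_+]$ into \emph{gaps} numbered from $0$ to $k'$, the $j$-th one lying between $\xi_j$ and $\xi_{j+1}$ when $0<j<k'$.

Set $v=(\eps r)^{(N-2)/2}U$, $\eps_1=(N-2)\eps/2$ and $\partial_s=\frac\eps{\cos\theta}\partial_\varphi$. In the collar,
\begin{equation}\label{EF}
-v_{tt}-v_{yy}-v_{ss}+\eps q(\theta)v_y+\eps_1^2v=(\eps r)^{(N+2)/2}(-\Delta U).
\end{equation}
We introduce
\begin{align*}
Q(y)&=\int_0^T\Bigl\langle\tfrac12\bigl(v_t^2+v_s^2-v_y^2+\eps_1^2v^2\bigr)-\tfrac1phU^p\Bigr\rangle dt,\\
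E(y)&=\int_0^T\bigl\langle q(\theta)v_y^2-\tan\theta\,v_s^2\bigr\rangle dt .
\end{align*}
One may think of $Q$ as the pressure between the rings, and of $\eps E$ as the force due to curvature. Multiplying \eqref{EF} by $v_y$ and using \eqref{mod}, we find
\[
Q'=-\eps E+\langle v_tv_y\rangle\big|_{t=T}+\sum_i\gamma(w_i)(y-\xi_i)\int_0^T\bigl\langle h\,\partial_y\mathcal G(U)\one_{K_i}\bigr\rangle dt .
\]
The $i$-th term of the sum has integral $-\lambda_i$. By \eqref{upper},
\begin{equation}\label{vB}
|v_t|+|v_y|+|v_s|+\eps v\lesssim B,\qquad hU^p\lesssim e^{-t/4}B^2 .
\end{equation}
On $t=T$ we have $B\lesssim k/\a^2$, so the term at $t=T$ contributes $O(\kappa^2/\a)$ after integration in $y$.

For $y$ in the $j$-th gap, at distance more than $R$ from all the $\xi_i$, put $P(y)=Q(y)+\mu_j$. Since $\lambda_j=\mu_j-\mu_{j-1}$, we obtain
\begin{equation}\label{balance}
P(y)=P(y_+)+\eps\int_y^{y_+}E+o(1/\a)=P(y_-)-\eps\int_{y_-}^yE+o(1/\a).
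\end{equation}

We need three estimates. Let $\rho_0(y)=1+\min_i|y-\xi_i|$, the minimum being over the rings of our sphere.

\begin{lemma}\label{l:upper}
For $y$ in the $j$-th gap and $0<t<T$,
\begin{gather}
B\lesssim(\rho_0+t)^{-2}+(\rho_0+t)^{-1}\ell_j^{-1}+(\rho_0+t)^{-2/3}\ell_0^{-4/3},\label{Bj}\\
|Q(y)|+|E(y)|\lesssim\rho_0^{-3}+\rho_0^{-1}\ell_j^{-2}+\rho_0^{-1/3}\ell_0^{-8/3}.\label{Qj}
\end{gather}
In particular $Q(y_\pm)=o(1/\a)$.
\end{lemma}

\begin{proof}
Suppose that $l$ of the points $\xi_i$ lie on one side of $y$, within distance $\varrho$ of it. Since $n_i\le n_j+|i-j|$, the constraints give $\varrho\ge(l-1)A\a^{1/4}(n_j+l)^{-1/4}$. Distinguishing the cases $l\le n_j$ and $l>n_j$, we get
\[
l\lesssim1+\varrho/\ell_j+(\varrho/\ell_0)^{4/3}.
\]
The rings of the other sphere obey the same bound, because they are at distance $\gtrsim\a$ and $k\le(\a/\ell_0)^{4/3}$. All rings are at distance $\gtrsim\rho_0+t-1$. Summing over dyadic values of $\varrho$ gives \eqref{Bj}, and \eqref{Qj} follows from \eqref{vB}. At $y_\pm$ we have $\rho_0\gtrsim\a$ and $\ell_j=\ell_0=A\a^{1/4}$, so $|Q(y_\pm)|\lesssim A^{-8/3}/\a+\a^{-3/2}$.
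\end{proof}

\begin{lemma}\label{l:force}
Let $y$ be at distance at least $L/2$ from all the $\xi_i$. If $\eps y\in J_+$ and exactly $l\ge1$ of the $\xi_i$ exceed $y$, then $\int_y^{y_+}E\gtrsim l$. If $\eps y\in J_-$ and exactly $l\ge1$ of them are below $y$, then $-\int_{y_-}^yE\gtrsim l$.
\end{lemma}

\begin{proof}
The function $U$ reaches $\eta+\tau_0$ in $K_i$, it is at most $\eta$ at $y=\xi_i\pm R$, and its gradient is bounded. Hence $\iint\langle v_y^2\one_{K_i}\rangle\,dy\,dt\gtrsim1$. This settles the case $d=2$, where $v_s=0$. It also settles the case of $J_-$ for $N\ge4$, where $q<0<\tan\theta$. For $N=3$ the two sides are symmetric, so it remains to treat $J_+$ with $d=3$.

We first show that
\begin{equation}\label{exp}
|v_s|\lesssim e^{-c\rho}\quad\text{for }y\in[y_-,y_+].
\end{equation}
The function $Z=\eps U_\varphi$ is bounded. It vanishes on the boundary of the wedge $D\cap\{0<\varphi<\pi/m\}$, and this wedge lies in a slab $0<x_2<1/b$, with $b>0$ independent of $\a$. Outside the sets $K_i$ we have $-\Delta Z=(p-1)\Psi U^{p-2}Z$. By \eqref{Bsmall} and \eqref{upper}, the coefficient is at most $b^2/2$ where $\rho\ge R_2$, for a fixed $R_2$. Given $x^0$ in the wedge, the function
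\[
\cos(bx_2)\sum_{i\ne2}\cosh\bigl(b(x_i-x_i^0)/2\bigr)
\]
is therefore a positive supersolution in the part of the wedge where $|x-x^0|<\rho(x^0)-R_2$. Comparing $\pm Z$ with a multiple of it gives \eqref{exp}.

Now let $\xi_i>y$, so that $\eps\xi_i\in J_+$ and $\Lambda_i\le3\Lambda_0$. By \eqref{local} and Proposition~\ref{p:glue}, every limit $W$ of the functions $U_i$ satisfies the hypotheses of Lemma~\ref{l:per}~ii). By \eqref{cstar},
\[
\int_{\{|s|<\Lambda/2\}}\bigl(q(\theta)W_y^2-\tan\theta\,W_s^2\bigr)\ge1\qquad\text{for }\theta\in J_+ .
\]
Since $\nabla W$ decays uniformly, for every large fixed $R_3$ the window of half-width and height $R_3$ around $\Gamma_i$ contributes at least $1/(6\Lambda_0)$ to $\int_y^{y_+}E$. Outside the $l$ windows we have $qv_y^2\ge0$, and by \eqref{exp} the term in $v_s^2$ contributes $O(le^{-cR_3})$. It suffices to take $R_3$ large.
\end{proof}

\begin{lemma}\label{l:repel}
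If $1\le j<k'$ and $\xi_{j+1}-\xi_j=\ell_j$, then $Q(y_j)\gtrsim\ell_j^{-3}$ at the midpoint $y_j$ of the $j$-th gap.
\end{lemma}

\begin{proof}
It is enough to argue along an arbitrary sequence with $\a\to\infty$ and $\kappa\to0$, passing to subsequences. Put $\ell=\ell_j$, so that $\ell\to\infty$ and $\eps\ell\to0$. Let
\[
V_\a(s,y,t)=\ell\,v\quad\text{evaluated at}\quad\varphi=\frac{\eps\ell s}{\cos(\eps y_j)},\quad y_j+\ell y,\quad\ell t .
\]
By \eqref{upper}, \eqref{Bj} and $\ell_0\ge\ell$, for $|y|\le1/4$ we have
\begin{equation}\label{Vb}
\ell^2B\lesssim(1+t)^{-2/3},\qquad V_\a\lesssim t(1+t)^{-2/3}.
\end{equation}
The rescaled equation \eqref{EF} tends to Laplace's equation, locally uniformly in $t>0$. By Harnack's inequality and elliptic estimates, $V_\a\to V$ in $C^1_{\rm loc}(\{t>0\})$, where $V\ge0$ is harmonic. It does not depend on $s$, because the period of $V_\a$ in $s$ tends to $0$.

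By \eqref{Vb}, the Herglotz representation of $V$ has no linear term:
\[
V(y,t)=\int_\R\frac{t\,d\mathfrak m(\zeta)}{t^2+(y-\zeta)^2},
\]
where $\mathfrak m\ge0$ has no mass in $(-\frac14,\frac14)$. The bound $U\gtrsim\delta B$ gives $V\gtrsim t/(t^2+(y\mp\frac12)^2)$, whence $\mathfrak m(\{\pm\frac12\})\gtrsim1$. By \eqref{vB}, \eqref{Vb} and dominated convergence,
\[
\ell^3Q(y_j)\to\frac12\int_0^\infty(V_t^2-V_y^2)(0,t)\,dt .
\]
Now $(V_t+iV_y)(0,t)=\int(\zeta-it)^{-2}d\mathfrak m(\zeta)$. By residues,
\[
\operatorname{Re}\int_0^\infty\frac{dt}{(\zeta-it)^2(\zeta'-it)^2}=
\begin{cases}
2\pi|\zeta-\zeta'|^{-3}&\text{if }\zeta\zeta'<0,\\
0&\text{if }\zeta\zeta'>0.
\end{cases}
\]
Fubini's theorem applies, since $\int(\zeta^2+t^2)^{-1}d\mathfrak m=V(0,t)/t$ is square integrable by \eqref{Vb}. So the limit equals
\[
2\pi\iint_{\zeta'<0<\zeta}\frac{d\mathfrak m(\zeta)\,d\mathfrak m(\zeta')}{(\zeta-\zeta')^3}\ \ge\ 2\pi\,\mathfrak m(\{\tfrac12\})\,\mathfrak m(\{-\tfrac12\})\gtrsim1 .\qedhere
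\]
\end{proof}

\begin{proposition}\label{p:vanish}
All the inequalities in \eqref{constr} are strict, and $U$ solves \eqref{PD}.
\end{proposition}

\begin{proof}
\textbf{Step 1: the two end constraints.} Suppose that $\xi_{k'}=\theta_+/\eps$; the other end is treated in the same way. The interval $\mathcal J=\{y:\eps y\in J_+,\ y<\theta_+/\eps\}$ has length $\gtrsim\a$. Let $\mathcal J_j$, $0\le j<k'$, be its intersection with the $j$-th gap.

If $|\mathcal J_j|>\ell_j$, then $\mu_j=0$. This holds also for $j=0$, because then $\eps\xi_1\in J_+$. Let $y$ be the midpoint of such an interval $\mathcal J_j$. We have $P(y_+)\ge Q(y_+)=o(1/\a)$. So \eqref{balance} and Lemma~\ref{l:force} give
\[
Q(y)=P(y)\gtrsim(k'-j)/\a\gtrsim n_j/\a .
\]
Since $\rho_0(y)\ge|\mathcal J_j|/2$, comparison with \eqref{Qj} yields
\[
|\mathcal J_j|\lesssim(\a/n_j)^{1/3}+(\a/n_j)\,\ell_j^{-2}+(\a/n_j)^3\ell_0^{-8}.
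\]
Thus, for every $j$,
\[
|\mathcal J_j|\lesssim\ell_j+(\a/n_j)^{1/2}+A^{-8}\a\,n_j^{-3}.
\]
The numbers $n_j$ are at most $k+1$ and take each value at most twice. Summing and using \eqref{ell}, we get $|\mathcal J|\lesssim o(\a)+(\a k)^{1/2}+A^{-8}\a=o(\a)$, a contradiction.

Hence $\mu_0=\mu_{k'}=0$, and $P(y_\pm)=Q(y_\pm)=o(1/\a)$.

\textbf{Step 2: the remaining constraints.} Suppose that $\xi_{j+1}-\xi_j=\ell_j$. We assume $k'-j\le j$; otherwise we use the second equality in \eqref{balance}. Then $\ell_i\ge\ell_j$ for all $i\ge j$, and $\ell_0\ge\ell_j$. By \eqref{Qj} and Young's inequality, for every $\tau>0$,
\[
|E|\le C_\tau\rho_0^{-3}+\tau\ell_j^{-3}\qquad\text{on }(y_j,y_+).
\]
Also $\int_{y_j}^{y_+}\rho_0^{-3}\lesssim n_j$. Since $Q(y_j)\le P(y_j)$, the identity \eqref{balance} gives
\[
\ell_j^3Q(y_j)\le C_\tau'\,\ell_j^3n_j/\a+C\tau .
\]
But $\ell_j^3n_j/\a=A^3(n_j/\a)^{1/4}\lesssim\kappa^{1/10}=o(1)$. For $\tau$ small, this contradicts Lemma~\ref{l:repel}.

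Therefore all the $\mu_j$ vanish, and so do all the $\lambda_i$. Since $U>\eta$ somewhere in $K_i$, this means that $\gamma(w_i)=0$ for every $i$. So \eqref{mod} reduces to \eqref{PD}.
\end{proof}

\section{Counting the solutions}\label{s:count}

By Propositions~\ref{p:glue} and \ref{p:vanish}, there are $c,\a_0>0$ such that the construction yields a solution $U\asymp\delta B$ of \eqref{PD} whenever $\a\ge\a_0$, $p\in I$ and $1\le k\le c\a$. The set $\Sigma=\{U>\eta\}$ is contained in $\bigcup_iK_i$ and meets every component of every $K_i$. In particular $U$ is not radial.

\begin{proof}[Proof of Theorem~\ref{t1}]
Take $d=2$. The two-sided estimate is $U\asymp\delta B$, written in the original variables.

The set $\Sigma\cap K_i$ is a nonempty union of the connected sets on which $r$ and $\theta$ are constant. Any two of these are at distance less than $4R$, while different sets $K_i$ are far apart. So the $4R$-neighbourhood of $\Sigma$ in $\R^N$ has exactly $k^-$ components near the inner sphere and $k^+$ near the outer one. These numbers are invariant under $O(N)$. Counting the admissible pairs $(k^-,k^+)$ completes the proof.
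\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Take $d=3$ and $k=\lfloor c\a\rfloor$. For each $a\in\{0,1\}^k$ choose a solution $U^a$ with phases $a$, and let $\Sigma^a=\{U^a>\eta\}$.

We claim that $a=a'$ if $\Sigma^a$ and $\Sigma^{a'}$ are at Hausdorff distance at most $1$. Indeed, consecutive rings are far apart, so the $i$-th ring of $U^a$ must lie within a bounded distance of the $i$-th ring of $U^{a'}$. If $a_i\ne a_i'$, the two sets $K_i$ are shifted by half a period in $\varphi$. Their distance is then at least $\Lambda_0/2-2R-o(1)>1$, which is impossible.

The group $O(N)$ can be covered by $(C\a)^{N^2}$ sets of diameter at most $1/(3\a)$ in the operator norm. Two maps in the same set send each point of $D$ to points at distance at most $1$. By the claim, each congruence class contains $U^a$ for at most $(C\a)^{N^2}$ choices of $a$. Hence
\[
\nu(\a,p)\ge2^{\lfloor c\a\rfloor}(C\a)^{-N^2},
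\]
and the theorem follows with a smaller $c$.
\end{proof}

\begin{remark}
The restriction $p<6$ in Theorem~\ref{t2} enters only through the Liouville theorem used in Lemma~\ref{l:apriori}. We have not been able to decide whether $\nu(\a,p)$ grows exponentially for $p\ge6$, and we do not claim that either lower bound is sharp.
\end{remark}

\end{document}
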